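\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CaTT}{\mathsf{CaTT}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\GSet}{\mathbf{GSet}}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Wk}{\operatorname{Wk}}
\newcommand{\Ty}{\operatorname{Ty}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tot}[1]{\langle #1\rangle}

\title{Globular weak $\omega$-categories\\determine their type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
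Benjamin, Finster and Mimram proved that the models of the type theory $\CaTT$
are the weak $\omega$-categories defined by one particular coherator. We extend
this theorem to all coherators, each with its own type theory, and prove a
converse: every equivalence between two of the resulting categories of models
comes from a unique isomorphism of type theories, after reversing the cells of
some dimensions. This remains true when the morphisms are Garner's weak
$\omega$-functors. It follows that $\CaTT$ itself presents exactly one
coherator, and that its models have the dualities as their only
autoequivalences. For strict morphisms, one of the two coherators can be
replaced by an arbitrary globular operad, and we show that this cannot be done
for both.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
In an algebraic definition of weak $\omega$-category, composites and coherence
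cells are operations, and one has to decide which of them are primitive. There
may be a single binary composition or one composition of each arity, and a
coherence cell may be postulated once, several times, or derived from others.
Batanin~\cite{batanin} and Leinster~\cite{leinster} record this choice in a
contractible globular operad. Maltsiniotis~\cite{maltsiniotis}, following
Grothendieck, records it in a coherator, which is built by freely adjoining
operations. In low dimensions the choice is harmless. By Leinster's theorem on
the irrelevance of signature~\cite[Section~3.2]{leinster}, extended by
Gould~\cite{gould}, different choices of primitive tensor products give
equivalent categories of monoidal categories and weak monoidal functors.

Finster and Mimram~\cite{fm} expressed one choice of operations as a dependent
type theory, called $\CaTT$. Benjamin, Finster and Mimram~\cite{bfm} proved that
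its category of models is equivalent to the category of models of the
Batanin--Leinster coherator. Through the work of Ara~\cite{ara} and
Bourke~\cite{bourke}, these are also the algebras for Leinster's operad. The
syntax has since been described in terms of computads~\cite{dfmrv,bms} and
extended to general dependently sorted signatures~\cite{subramaniam,markakis}.
Benjamin and Markakis~\cite{bm} constructed the opposites of a weak
$\omega$-category, and Cottrell~\cite{cottrell} related Batanin's and Leinster's
definitions by an adjunction. These results do not say whether the theorem
of~\cite{bfm} holds for other coherators, nor whether its equivalence is unique.

We answer both questions. Every coherator is presented by a type theory, whose
term constructors form a signature $\Sigma$ (Theorem~\ref{thm:models}). This
part is close to~\cite{bfm,subramaniam,markakis}. Our main result is the
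converse: an equivalence between the categories of models of $\Sigma$ and
$\Sigma'$ is the same as a set of dimensions to reverse, together with an
isomorphism from the reversed signature to $\Sigma'$
(Theorem~\ref{thm:strict}). No compatibility with cells, computads or display
maps is assumed. One might expect this rigidity to disappear with weak
morphisms, as it does for monoidal categories, but the classification is the
same for Garner's weak $\omega$-functors~\cite{garner}
(Theorem~\ref{thm:weak}). Thus the theorem of~\cite{bfm} fails for every other
coherator, with either notion of morphism, and its equivalence is unique up to
the dualities (Theorem~\ref{thm:catt}). All of this concerns equivalences of
ordinary categories, and not of homotopy theories.

The closest earlier results are the computations of the autoequivalences of
strict and of homotopical higher categories by Barwick and
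Schommer-Pries~\cite{bsp}, by Ara, Groth and Guti\'errez~\cite{agg}, and by
Masuda~\cite{masuda}. We take from them the plan of recovering the disks one
dimension at a time. The method has to be different here, since the free weak
$\omega$-category on a disk is infinite, and the two categories being compared
have different operations.

We recall globular operads and coherators in Section~\ref{sec:reminders}, and
introduce the type theories and their models in Section~\ref{sec:syntax}. The
equivalences between categories of models are classified in
Section~\ref{sec:strict} for strict morphisms, and in Section~\ref{sec:weak} for
weak ones. We return to $\CaTT$ in Section~\ref{sec:catt}.

\section{Globular operads and coherators}\label{sec:reminders}
This section fixes notation and recalls standard facts,
see~\cite{leinster,ara} and~\cite[Section~3]{bfm}.

\subsection{Pasting schemes.}
We write $\GSet$ for the category of globular sets, $D^n$ for the $n$-disk and
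$S^{n-1}$ for its boundary, with $S^{-1}=\emptyset$. The top cell of $D^n$ is
$d$, and its source and target are $d^-$ and $d^+$. The \emph{faces} of a cell
are the cell itself and its iterated sources and targets. Any two $0$-cells are
parallel. ``Below $n$'' means ``in dimensions strictly less than $n$''.

The \emph{pasting schemes} are the globular sums of disks. We choose one in each
isomorphism class and write $\Theta_0$ for the resulting full subcategory of
$\GSet$. Pasting schemes are connected, the maps between them are injective, and
they have no non-trivial automorphisms. A pasting scheme $\Gamma$ of positive
dimension has a boundary $\partial\Gamma$, with two distinct inclusions
$\sigma_\Gamma,\tau_\Gamma:\partial\Gamma\to\Gamma$.

\paragraph{Strict $\omega$-categories.}
Let $T$ be the free strict $\omega$-category monad on $\GSet$. It is cartesian.
An $n$-cell of $TX$ is a pair $(\Gamma,f)$, where $\Gamma$ is a pasting scheme of
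dimension at most $n$ and $f:\Gamma\to X$. Its \emph{support} is the image of
$f$, and its \emph{weight} is the number of $n$-cells of $\Gamma$. When a diagram
$\gamma:\Delta\to TX$ with $\dim\Delta\le n$ is composed into an $n$-cell, the
support of the result is the union of the supports of the $\gamma(x)$, and its
weight is the sum of the weights of the $\gamma(x)$ for $x\in\Delta_n$.

We write $\tot\Gamma_n$ for the $n$-cell $(\Gamma,\id)$ of $T\Gamma$. For
$n\ge1$, its source and target are both $\tot\Gamma_{n-1}$ if $\dim\Gamma<n$,
and are $(\partial\Gamma,\sigma_\Gamma)$ and $(\partial\Gamma,\tau_\Gamma)$ if
$\dim\Gamma=n$. In both cases, parallel $n$-cells of $T\Gamma$ are equal. The
cells of $TD^n$ and $TS^{n-1}$ are the generating cells and their iterated
identities. In particular, the only distinct parallel $(n-1)$-cells of
$TS^{n-1}$ are $d^-$ and $d^+$, and no $n$-cell connects them.

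\subsection{Globular operads.}
A \emph{globular operad} is a monad $Q$ on $\GSet$ with a cartesian monad
morphism $|{-}|:Q\to T$. An $n$-cell $u$ of $QX$ thus consists of an operation,
whose arity is a pasting scheme $\Gamma$ of dimension at most $n$, and a map
$\Gamma\to X$. We call $|u|$ its \emph{strict value}, and define the weight of
$u$ to be that of $|u|$. The functor $X\mapsto(QX)_n$ is a coproduct of
representables $\GSet(\Gamma,-)$, and $\Theta_0$ has no isomorphisms other than
identities. Hence every isomorphism of monads between globular operads preserves
strict values.

The operad is \emph{contractible} if, for all parallel cells $a,b$ of $QX$, every
cell $|a|\to|b|$ of $TX$ is the strict value of a cell $a\to b$. We write
$\Alg(Q)$ for the category of algebras and homomorphisms.

\begin{lemma}\label{lem:hull}
Let $X$ be a $Q$-algebra, and let $Z$ be a globular subset of $X$ of dimension at
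most $n$ which is closed under the operations of dimension at most $n$. The cells
of $X$ whose faces of dimension at most $n$ all lie in $Z$ form a subalgebra
$\widehat Z$, which we call the \emph{hull} of $Z$.
\end{lemma}
\begin{proof}
The globular sets $Q\widehat Z$ and $QZ$ agree up to dimension $n$. The structure
map $Q\widehat Z\to X$ therefore sends the cells of dimension at most $n$ into
$Z$, and it preserves faces.
\end{proof}

\paragraph{Dualities.}
Let $W\cong(\mathbb Z/2)^{\mathbb N_{>0}}$ be the group of sets of positive
integers under symmetric difference. For $w\in W$, the globular set $X^w$ is
obtained from $X$ by exchanging the source and target of the $n$-cells for
$n\in w$. This operation preserves pasting schemes and commutes with $T$. A
globular operad $Q$ thus has a dual $Q^w$, given by $Q^wX=(Q(X^w))^w$, and
$X\mapsto X^w$ is an isomorphism $\Alg(Q)\cong\Alg(Q^w)$.

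\subsection{Coherators.}
A \emph{globular extension} is a category with a coglobular object $D^\bullet$
and all its globular sums. A \emph{globular theory} is a globular extension $C$
such that $\Theta_0\to C$ is faithful and bijective on objects. Its category of
models $\Mod(C)$ consists of the presheaves which send globular sums to limits.

An arrow of $C$ is \emph{algebraic} if it does not factor as $g\circ f$ with $g$
a non-identity arrow of $\Theta_0$. A parallel pair $a,b:D^{n-1}\to\Gamma$ is
\emph{admissible} if $a$ and $b$ are algebraic, or if $a=\sigma_\Gamma a'$ and
$b=\tau_\Gamma b'$ with $a'$ and $b'$ algebraic. A \emph{lift} of the pair is an
arrow $D^n\to\Gamma$ with source $a$ and target $b$.

A \emph{coherator} (a cat-coherator in~\cite{maltsiniotis,bfm}) is a globular
theory in which every admissible pair has a lift, and which is the colimit of a
tower $\Theta_0=C_0\to C_1\to\cdots$, where $C_{k+1}$ is the globular extension
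obtained from $C_k$ by freely adjoining a lift for each member of a family of
admissible pairs. Taking at each stage the pairs not yet treated gives the
\emph{Batanin--Leinster} coherator $\Theta_\infty$. Taking all the pairs gives the
\emph{canonical} coherator, and taking those which have no lift gives the
\emph{reduced} one.

\section{A type theory for each coherator}\label{sec:syntax}

\subsection{Signatures and computads.}
The following is a special case of the signatures and computads of
Markakis~\cite{markakis}, which generalize those of~\cite{dfmrv}.

\begin{defi}
We define four notions simultaneously, by induction on the dimension.
\begin{itemize}
\item An \emph{admissible triple} $(\Gamma,a,b)$ of dimension $n\ge1$ consists of
a pasting scheme $\Gamma$ of dimension at most $n$ and two parallel
$(n-1)$-terms over $\Gamma$, whose strict values are the source and target of
$\tot\Gamma_n$. A \emph{signature} $\Sigma$ is a set of \emph{symbols} $c$, each
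with a dimension and an admissible triple $(\Gamma_c,a_c,b_c)$ of that dimension.
Several symbols may have the same triple.
\item An \emph{algebra} is a globular set $X$ with a cell
$c(\gamma):a_c(\gamma)\to b_c(\gamma)$ for every symbol $c$ and every
$\gamma:\Gamma_c\to X$. Here $a_c(\gamma)$ and $b_c(\gamma)$ are evaluated using
the operations of lower dimension.
\item A \emph{computad} $A$ consists of sets $V_n(A)$ of \emph{generators} and
maps $\partial:V_n(A)\to\Ty_n(A)$. The set $\Ty_n(A)$ of \emph{types} is the set
of pairs of parallel $(n-1)$-terms, and is a singleton for $n=0$. The
\emph{$n$-terms} are generated inductively: a generator $v\in V_n(A)$ is a term
of type $\partial v$, and if $c$ is a symbol of dimension $n$ and $\gamma$ is a
globular map from $\Gamma_c$ to the terms, then $c[\gamma]$ is a term of type
$(a_c[\gamma],b_c[\gamma])$. The terms form an algebra $FA$. A globular set is
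regarded as a computad whose generators are its cells.
\item A strict $\omega$-category is an algebra, in which $c(\gamma)$ is the
composite of $\gamma$. For a globular set $X$, the \emph{strict value} is the
induced homomorphism $|{-}|:FX\to TX$.
\end{itemize}
\end{defi}

The algebra $FA$ is free: a homomorphism $FA\to X$ amounts to a choice of a cell
for each generator, compatible with the types. We write $\Alg(\Sigma)$ for the
category of algebras, and $\Comp$ for the category of computads and of maps
sending generators to generators.

A signature is \emph{complete} if, for every admissible triple $(\Gamma,a,b)$,
there is a term $a\to b$ over $\Gamma$. Such a term has strict value
$\tot\Gamma_n$. An \emph{isomorphism of signatures} is a bijection between the
symbols which preserves their dimensions and, after renaming the symbols in
terms, their triples. The dual $\Sigma^w$ is obtained by dualizing the triples,
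$a_c$ and $b_c$ being exchanged when $\dim c\in w$. We write $\Sigma_{\CaTT}$
for the signature with exactly one symbol for each admissible triple.

\paragraph{Occurrences.}
The relation ``$u$ \emph{occurs} in $v$'' is the least preorder on terms such
that the faces of $v$ occur in $v$ and each $\gamma(x)$ occurs in $c[\gamma]$. We
write $\Var(v)$ for the set of generators occurring in $v$.

\begin{lemma}\label{lem:occ}
Let $A$ and $B$ be computads.
\begin{enumerate}
\item A homomorphism $FA\to FB$ preserves occurrences, and sends non-generators to
non-generators. Every isomorphism $FA\to FB$ comes from an isomorphism of
computads.
\item If $p:A\to B$ is a map of computads, every term occurring in $Fp(v)$ is the
image of a term occurring in $v$.
\item If $A$ is a subcomputad of $B$, then $FA$ is the subalgebra of the terms $v$
with $\Var(v)\subseteq A$.
\item For a term $v$ over a globular set, $\Var(v)$ is the support of $|v|$.
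\end{enumerate}
\end{lemma}
\begin{proof}
A homomorphism $h$ satisfies $h(c[\gamma])=c[h\gamma]$, and $c[\gamma]$ determines
$c$ and $\gamma$. This gives (1), by applying it to an isomorphism and its
inverse for the second sentence. It also gives (2), since $Fp$ sends generators
to generators. Statements (3) and (4) follow by induction on the dimension and on
$v$, using for (4) that the support of a composite is the union of the supports.
\end{proof}

\subsection{The operad and the coherator of a signature.}
We write $P_\Sigma$ for the monad $X\mapsto FX$ on $\GSet$. Note that
$P_{\Sigma^w}=P_\Sigma^w$.

\begin{lemma}\label{lem:operad}
The monad $P_\Sigma$ is a globular operad and $\Alg(P_\Sigma)=\Alg(\Sigma)$. It is
contractible when $\Sigma$ is complete.
\end{lemma}
\begin{proof}
By induction on terms, the structure map of a $P_\Sigma$-algebra $X$ is determined
by its values on the terms $c[\gamma]$ with $\gamma:\Gamma_c\to X$, and these can
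be any cells with the required sources and targets. So the algebras agree.

Let $p$ be a term over the terminal globular set. We show, by induction on the
dimension and on $p$, that $|{-}|$ is a bijection from the terms over $X$ lying
over $p$ to the cells of $TX$ lying over $|p|$. If $p$ is a generator, this holds
because the unit of $T$ is cartesian. If $p=c[\pi]$, the terms over $p$ are given
by the maps $\Gamma_c\to FX$ over $\pi$. By induction these correspond to the maps
$\Gamma_c\to TX$ over $|\pi|$, hence to the cells over $|p|$, because the
multiplication of $T$ is cartesian. Thus $|{-}|$ is cartesian.

Finally, let $a,b$ be parallel terms over $X$ and let $(\Gamma,f):|a|\to|b|$. As
the naturality square of $|{-}|$ at $f$ is a pullback, $a$ and $b$ are the images
under $f$ of the terms of an admissible triple $(\Gamma,a_0,b_0)$. The image of a
term $a_0\to b_0$ is the required cell.
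\end{proof}

Let $C_\Sigma$ be the globular theory whose arrows $\Gamma\to\Delta$ are the
homomorphisms $F\Gamma\to F\Delta$. Its arrows $D^n\to\Gamma$ are the $n$-terms
over $\Gamma$.

\begin{lemma}\label{lem:admissible}
The admissible pairs $D^{n-1}\rightrightarrows\Gamma$ of $C_\Sigma$ are exactly the
admissible triples of dimension $n$ with arity $\Gamma$.
\end{lemma}
\begin{proof}
Let $a$ be an $(n-1)$-term over $\Gamma$. By Lemma~\ref{lem:occ}, $\Var(a)$ is the
image of a map of pasting schemes, and $a$ factors through an arrow $g$ of
$\Theta_0$ exactly when the image of $g$ contains $\Var(a)$. Hence $a$ is algebraic
if and only if $\Var(a)=\Gamma$, that is, $|a|=\tot\Gamma_{n-1}$. The pairs of the
first kind are thus the admissible triples with $\dim\Gamma<n$.

The pairs of the second kind are those with $|a|=(\partial\Gamma,\sigma_\Gamma)$
and $|b|=(\partial\Gamma,\tau_\Gamma)$. This requires $1\le\dim\Gamma\le n$. As
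$|a|$ and $|b|$ are then distinct parallel $(n-1)$-cells, $\dim\Gamma=n$. These
are the remaining admissible triples.
\end{proof}

\begin{prop}\label{prop:coherators}
The coherators are, up to isomorphism, the theories $C_\Sigma$ with $\Sigma$
complete, and $\Theta_\infty\cong C_{\Sigma_{\CaTT}}$. Moreover,
$\Mod(C_\Sigma)\simeq\Alg(\Sigma)$.
\end{prop}
\begin{proof}
Let $\mathcal E$ be a globular extension, and write $\Gamma_{\mathcal E}$ for its
globular sum of shape $\Gamma$. Maps $\Gamma\to\mathcal E(D^\bullet,Z)$ are arrows
$\Gamma_{\mathcal E}\to Z$. We claim that the morphisms of globular extensions
$C_\Sigma\to\mathcal E$ correspond to the families of arrows
$c_{\mathcal E}:D^{\dim c}\to(\Gamma_c)_{\mathcal E}$ which make every
$\mathcal E(D^\bullet,Z)$ an algebra. A morphism gives such a family, namely the
images of the terms $c[\id]$. It is determined by this family, since these terms
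generate $C_\Sigma$ under composition and globular sums. Conversely, a family gives
bijections
\[
\Alg(\Sigma)(F\Gamma,\mathcal E(D^\bullet,Z))\cong\mathcal E(\Gamma_{\mathcal E},Z)
\]
natural in $Z$. By the Yoneda lemma, each homomorphism $F\Gamma\to F\Delta$ then
induces an arrow $\Gamma_{\mathcal E}\to\Delta_{\mathcal E}$, functorially. This
proves the claim.

By the claim and Lemma~\ref{lem:admissible}, freely adjoining lifts to a family of
admissible pairs of $C_\Sigma$ amounts to adding to $\Sigma$ one symbol for each
member of the family. As a term contains finitely many symbols, the colimit of a
tower is the theory of the union of its signatures. Conversely, every signature
gives a tower when filtered by dimension. The existence of lifts is completeness,
and the Batanin--Leinster tower adds exactly one symbol for each admissible
triple. Finally, the claim for $\mathcal E=\Set^{\mathrm{op}}$ identifies models
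with algebras, and a map of the underlying globular sets is a morphism of models
exactly when it commutes with the terms $c[\id]$.
\end{proof}

\subsection{The theory $\CaTT_\Sigma$ and its models.}
We extend the type theory of globular sets~\cite[Section~2]{bfm} with one rule for
each symbol $c$:
\[
\frac{\Delta\vdash\gamma:\Gamma_c}{\Delta\vdash c[\gamma]:a_c[\gamma]\to b_c[\gamma]}
\]
We call the result $\CaTT_\Sigma$. Its rules are the clauses defining terms. A
context is therefore a finite computad whose generators are listed so that each
type involves only earlier generators, and a substitution
$\Delta\vdash\gamma:\Gamma$ is a homomorphism $F\Gamma\to F\Delta$. The conditions
on $\Var(a)$ and $\Var(b)$ in the proof of Lemma~\ref{lem:admissible} are the side
conditions of the rules for $\mathsf{coh}$ and $\mathsf{op}$
in~\cite[Section~4]{bfm}, so the theory of $\Sigma_{\CaTT}$ is $\CaTT$.

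As in~\cite[Section~1]{bfm}, a \emph{model} is a functor from the syntactic category
to $\Set$ which preserves the terminal object and the pullbacks along display maps.

\begin{thm}\label{thm:models}
For every complete signature $\Sigma$, there are equivalences
\[
\Mod(\CaTT_\Sigma)\simeq\Alg(\Sigma)\simeq\Mod(C_\Sigma).
\]
Every coherator is of the form $C_\Sigma$, and $\Sigma=\Sigma_{\CaTT}$ gives
$\Mod(\CaTT)\simeq\Mod(\Theta_\infty)$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:coherators}, only the first equivalence remains. An
$n$-term $u$ in a context $\Gamma$ is a substitution $\chi_u:\Gamma\to D^n$. Each
context extension is a pullback of the display map $D^n\to S^{n-1}$, and $S^n$ is
the pullback of this map along itself. By induction, first on spheres and then on
contexts, a morphism of models which is bijective on the disks is therefore an
isomorphism. The same holds in the type theory of globular sets.

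An algebra $X$ gives a model $M_X:\Gamma\mapsto\Alg(\Sigma)(F\Gamma,X)$, because
$F$ sends context extensions to pushouts. Conversely, given a model $M$, put
$X_n=M(D^n)$. Each $m\in M(\Gamma)$ gives a globular map $e_m:F\Gamma\to X$, with
$e_m(u)=M(\chi_u)(m)$. When $\Gamma$ is a globular set, restricting $e_m$ to the
generators gives a bijection $M(\Gamma)\cong\GSet(\Gamma,X)$, by the first
paragraph. We may thus define $c(\gamma)=e_m(c[\id])$, where $m\in M(\Gamma_c)$
corresponds to $\gamma$. Since $\chi_{c[\delta]}=\chi_{c[\id]}\circ\delta$, every
$e_m$ commutes with these operations. By induction on the dimension, $X$ is then
an algebra and the $e_m$ are homomorphisms. We obtain a morphism $M\to M_X$, which
is bijective on the disks and hence invertible. This construction is functorial in
$M$, and recovers $X$ from $M_X$.
\end{proof}

\section{Equivalences between categories of models}\label{sec:strict}
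From now on signatures are complete, and we often write $D^n$ and $S^{n-1}$ for the
free $\Sigma$-algebras on these globular sets. A family of homomorphisms with
common codomain \emph{generates} this codomain if it does not factor through a
proper subalgebra. A \emph{cover} is a single homomorphism with this property.
Since the subalgebras are the subobjects, these notions are preserved by
equivalences of categories.

\subsection{The disks of a globular operad.}
We first list what we need to know about an arbitrary operad.

\begin{lemma}\label{lem:disks}
Let $Q$ be a globular operad, and let $E^n$ and $\partial E^n$ be the free
$Q$-algebras on $D^n$ and $S^{n-1}$.
\begin{enumerate}
\item The map $\partial E^n\to E^n$ is injective and bijective below $n$, and it has
no retraction.
\item A cover which is bijective below $n$ is surjective on $n$-cells.
\item If a family of subalgebras of $E^n$ containing $\partial E^n$ generates $E^n$
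together with $\partial E^n$, then one of them is $E^n$.
\item Let $Z$ be a subalgebra of $X$, and let $f_i:X_i\to X$ generate $X$. If every
$f_i$ sends the cells of dimension at most $n$ into $Z$, then $Z$ contains all the
$n$-cells of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map is a pullback of $TS^{n-1}\to TD^n$. So it is injective, bijective below
$n$, and its image contains exactly the $n$-cells of weight $0$. A retraction would
give a cell $d^-\to d^+$ in $TS^{n-1}$, or a cell of the empty set if $n=0$.

(2) Let $f:X\to Y$ be such a cover. A diagram of dimension at most $n$ in the image
of $f$ lifts to $X$, since its cells below $n$ lift uniquely and its $n$-cells can
then be lifted independently. The cells of dimension at most $n$ in the image are
thus closed under the operations. Their hull contains the image, and so is $Y$.

(3) The $n$-cells of $E^n$ have weight at most $1$, and weights add. Hence an
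operation of dimension $n$ in $E^n$ has at most one input outside $\partial E^n$.
The cells of dimension at most $n$ in the union of the subalgebras and of
$\partial E^n$ are therefore closed under the operations, and their hull is $E^n$.
So $d$ belongs to one of the subalgebras, which is then $E^n$.

(4) The hull of the cells of dimension at most $n$ of $Z$ contains the image of every
$f_i$, and so is $X$.
\end{proof}

\subsection{Recognizing the disks.}
The next lemma uses composition to exclude generators above dimension $n$. Its last
step is the fact that retracts of computads are computads, which is found
in~\cite{markakis}.

\begin{lemma}\label{lem:projective}
Let $S=S^{n-1}$, and let $S\to E$ be a homomorphism of $\Sigma$-algebras which is
bijective below $n$. Suppose that every homomorphism out of $E$ lifts along every
cover which is bijective below $n$. Then $E$ is isomorphic under $S$ to the free
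algebra on a computad obtained by adding generators of dimension $n$ to $S$.
\end{lemma}
\begin{proof}
For $k\ge n$, the cells of $D^k$ below $n$ form a copy of $S^{n-1}$. For each
$k$-cell of $E$ with $k\ge n$, attach a copy of $D^k$ to $S$ along the faces of this
cell below $n$. This gives a computad $Y$ and a homomorphism $FY\to E$ which is
surjective and bijective below $n$. It has a section $j$ by hypothesis. We claim that
no generator of dimension greater than $n$ occurs in the image of $j$.

Define computads $Z$ and $Z'$ in the same way as $Y$, replacing each copy of $D^k$
with $k>n$ by
\[
D^k\amalg_{D^n}D^k\qquad\text{and}\qquad D^k\amalg_{S^{n-1}}D^k
\]
respectively. In the former, the $n$-target of the first disk is identified with the
$n$-source of the second. The quotient map $p:Z'\to Z$ is surjective on generators,
so $Fp$ is a cover, and it is bijective below $n$. By contractibility, the strict
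composite of the two disks lifts, one dimension at a time, to a homomorphism
$D^k\to F(D^k\amalg_{D^n}D^k)$ which sends the cells of dimension at most $n$ to
generators. These homomorphisms assemble into $m:FY\to FZ$, and the hypothesis gives
$\ell:E\to FZ'$ with $Fp\circ\ell=m\circ j$.

Suppose that a generator of dimension greater than $n$ occurs in some $j(e)$. Then so
does a generator $g$ of dimension $n+1$, which is one of its faces. By
Lemma~\ref{lem:occ}, $m(g)$ occurs in $Fp(\ell(e))$, and hence $m(g)=Fp(u)$ for some
term $u$ over $Z'$. Consider the two disks which replace the one containing $g$. The
source of $m(g)$ is the $n$-source of the first, and its target is the $n$-target of
the second. These generators have unique preimages under $Fp$, which are the source
and target of $u$.

Let $N$ be the strict $\omega$-category with one cell in each dimension below $n$, the
natural numbers as $n$-cells, composed by addition, and only identities above. Send
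the two $n$-generators of the second disk to $1$, and the other $n$-generators of $Z'$
to $0$. The source and target of each $(n+1)$-generator have the same image, so this
extends to a homomorphism $FZ'\to N$. It sends $u$ to a cell $0\to1$, which does not
exist. This proves the claim.

Let $Y_0$ be the subcomputad of the generators of dimension at most $n$. We have shown
that $E$ is the algebra of fixed points of an idempotent endomorphism of $FY_0$, which
is the identity on $S$. A term $c[\gamma]$ is fixed if and only if every $\gamma(x)$
is. So the fixed terms are those built from fixed generators, and $E$ is free on the
subcomputad formed by these.
\end{proof}

\begin{prop}\label{prop:recognition}
Let $Q$ be a globular operad and $\Phi:\Alg(\Sigma)\to\Alg(Q)$ an equivalence. There
is a duality $w$ such that the underlying globular set of $\Phi X$ is naturally
isomorphic to $X^w$.
\end{prop}
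\begin{proof}
We identify the two categories along $\Phi$. The objects $E^n$ are then
$\Sigma$-algebras, and we call the maps $E^n\to X$ the \emph{$Q$-cells} of $X$. We
construct isomorphisms $E^n\cong D^n$ compatible with sources and targets, by
induction on $n$. At stage $n\ge1$ we may replace $Q$ by its dual in dimension $n$, and
these replacements add up to $w$.

Suppose this done below $n$. Then $\partial E^n$ is identified with $S=S^{n-1}$, as
both are the same colimit of lower disks, and being bijective below $n$ has the same
meaning for cells and $Q$-cells. We need an isomorphism $E^n\cong D^n$ under $S$.

\emph{There is a single generator.} By Lemma~\ref{lem:disks}(1) and~(2),
Lemma~\ref{lem:projective} applies, so $E^n=F(S\cup V)$ for a set $V$ of
$n$-generators. The subalgebras $F(S\cup\{v\})$, for $v\in V$, generate $E^n$ together
with $S$. By Lemma~\ref{lem:disks}(3), $V$ has exactly one element $v$. This concludes
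the case $n=0$, and we now assume $n\ge1$.

\emph{Its type has the correct strict value.} Let $(a,b)$ be the type of $v$. Since
$S\to E^n$ has no retraction, there is no term $a\to b$ over $S$. By contractibility
$|a|\ne|b|$, and hence $\{|a|,|b|\}=\{d^-,d^+\}$. Dualizing $Q$ in dimension $n$ changes
the identification of $\partial E^n$ with $S$ by exchanging $d^-$ and $d^+$. We may thus
assume that $|a|=d^-$ and $|b|=d^+$.

\emph{Its type consists of generators.} It remains to show that $a$ and $b$ are
generators. Suppose that one of them is not. An $n$-dimensional $Q$-cell of $X$ is a
homomorphism $\sigma:S\to X$ together with a cell $u:\sigma(a)\to\sigma(b)$. If $X$ is
free on a globular set, then $u$ is not a generator, because its source or its target
is not one.

There is a symbol $c$ of dimension $n$ whose arity $\Gamma$ has at least two $n$-cells.
Otherwise every $n$-term over a globular set would have weight at most $1$, whereas by
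contractibility the strict composite of two $n$-cells lifts to a term. Let $X=F\Gamma$
and $t=c[\id]$. Consider the terms below $n$, together with the $n$-terms which are not
generators and in which $t$ does not occur. They are closed under the operations of
dimension at most $n$, since $t$ can only be formed from inputs which include an
$n$-generator. Let $Z$ be their hull in the $\Sigma$-algebra $X$.

The homomorphisms $f_x:D^{\dim x}\to X$, for $x$ a cell of $\Gamma$, generate $X$. They
send the $Q$-cells below $n$ into $Z$. If $(\sigma,u)$ is an $n$-dimensional $Q$-cell of
$D^{\dim x}$, then $f_x(u)$ is not a generator and has weight at most $1$. Since $t$ has
weight at least $2$, it does not occur in $f_x(u)$, and so this $Q$-cell is also sent
into $Z$. By Lemma~\ref{lem:disks}(4), every homomorphism $E^n\to X$ factors through $Z$.

However, contractibility gives a term $q:a\to b$ over $D^n$ with $|q|=d$, and $d$ occurs
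in $q$ by Lemma~\ref{lem:occ}(4). Let $h:D^n\to X$ send $d$ to $t$. Then $t$ occurs in
$h(q):h(a)\to h(b)$, which therefore defines a homomorphism $E^n\to X$ not factoring
through $Z$. This is a contradiction.
\end{proof}

\subsection{Rigidity of the category of models.}
A duality $w$ and an isomorphism of operads $\alpha:P_\Sigma^w\to Q$ induce an
isomorphism of categories $\Phi_{w,\alpha}:\Alg(\Sigma)\to\Alg(Q)$, which sends $X$ to
$X^w$.

\begin{thm}\label{thm:strict}
Let $\Sigma$ be a complete signature and $Q$ an arbitrary globular operad. Every
equivalence $\Alg(\Sigma)\to\Alg(Q)$ is isomorphic to $\Phi_{w,\alpha}$ for a unique
pair $(w,\alpha)$, and by a unique natural isomorphism. If $Q=P_{\Sigma'}$, then $\alpha$
is induced by a unique isomorphism of signatures $\Sigma^w\to\Sigma'$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:recognition}, the equivalence gives an equivalence
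$\Alg(P_\Sigma^w)\to\Alg(Q)$ which commutes with the forgetful functors up to isomorphism.
As these are monadic, it is induced by an isomorphism of monads $\alpha$.

A natural isomorphism $\Phi_{w,\alpha}\cong\Phi_{w',\alpha'}$ gives a natural isomorphism
of globular sets $X^w\cong X^{w'}$. By the Yoneda lemma, it is given by an automorphism of
each algebra $D^n$. By Lemma~\ref{lem:occ}(1), these come from automorphisms of the globular
sets $D^n$, and so are identities. Hence $w=w'$, the natural isomorphism is the identity,
and $\alpha=\alpha'$.

For the last statement, call a term over a pasting scheme $\Delta$ \emph{full} if it is not
a generator and its support is $\Delta$. Call a full term $u$ over $\Gamma$ \emph{primitive}
if, whenever $u=v[\delta]$ with $v$ full over $\Delta$ and $\delta:\Delta\to F\Gamma$, we have
$\Delta=\Gamma$ and $\delta=\id$. Since $c[\gamma]=c[\id][\gamma]$, every primitive term is of
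the form $c[\id]$. Conversely, if $c[\id]=v[\delta]$, then $v=c[\gamma]$ with
$\gamma(x)[\delta]=x$ for all $x$. So $\gamma$ is a map of pasting schemes, which is
surjective because $v$ is full. Hence $\gamma$ and $\delta$ are identities.

The symbols are thus the primitive terms, and $\alpha$ preserves these. It restricts to a
bijection between the symbols, which determines it. This bijection preserves the triples,
because $\alpha$ commutes with sources, targets and substitution.
\end{proof}

\subsection{A counterexample without freeness.}
It is natural to ask whether Theorem~\ref{thm:strict} holds for any two contractible operads.
It does not. The obstruction is the Morita equivalence of monoids, studied by
Banaschewski~\cite{banaschewski}.

\begin{prop}\label{prop:counterexample}
There are contractible globular operads $Q$ and $Q'$, each with a single operation of
dimension $0$, such that $\Alg(Q)\simeq\Alg(Q')$ and $Q'$ is not isomorphic to any dual of $Q$.
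\end{prop}
\begin{proof}
Given a monoid $M$, let $R$ be the non-symmetric operad with one operation $z_k$ of each arity
$k\ge0$, and with the elements of $M$ as further unary operations. A composite is computed in
$M$ if all its constituents lie in $M$, and is $z_k$ otherwise. Define $Q_M$ as follows. It has
one operation of dimension $0$. Its operations of dimension $1$, with arity a path of length
$k$, are the elements of $R(k)$. In dimension $n\ge2$, for each arity with $k+1$ objects, it has
one operation for each pair of \emph{labels} in $R(k)\times R(k)$, which are its $1$-source and
$1$-target. Arities compose as in $T$ and labels as in $R$. This is a contractible globular
operad.

Let $X$ be an algebra. The operations of arity $D^n$ labelled by $z_1$ form an idempotent
globular map $z:X\to X$. Its fixed cells form a strict $\omega$-category $C$ under the
operations labelled by the $z_k$, and $z$ sends each operation of $X$ to the corresponding
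composite in $C$. The $2$-dimensional operations of arity $D^1$ labelled $(1,z_1)$ and $(z_1,1)$
give cells $k_u:u\to zu$ and $k'_u:zu\to u$, which $z$ sends to identities.

For $n\ge2$, the map $z$ is a bijection from the $n$-cells of $X$ with $1$-source $u$ and
$1$-target $v$ to the $n$-cells of $C$ with $1$-source $zu$ and $1$-target $zv$. Its inverse
sends $y$ to the composite of $k_u$, $y$ and $k'_v$ along $1$-cells, with labels $(1,1)$. Indeed,
$z$ sends this composite to $y$, and the round trip in the other direction is an operation of
arity $D^n$ with labels $(1,1)$, hence the identity.

So $X$ is determined by $C$ and by the fibres $z^{-1}(f)$, for $f\in C_1$, each of which is an
$M$-set with the fixed point $f$. Conversely, such data define an algebra, whose higher cells are
pulled back from $C$. Thus $\Alg(Q_M)$ is equivalent to the category of strict
$\omega$-categories $C$ equipped with a $C_1$-indexed family of pointed objects in $M$-sets. This
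depends only on the category of $M$-sets.

Let $M$ and $M'$ be the endomorphism monoids of the posets $[0,1]$ and $[0,1]\cup\{2\}$. Each poset
is a retract of the other, so $M$ and $M'$ have equivalent idempotent completions, and equivalent
categories of actions. Hence $\Alg(Q_M)\simeq\Alg(Q_{M'})$. The elements $k$ such that $km=k$ for
all $m$ are the constant maps. Exactly two of them in $M$, and three in $M'$, are fixed under left
multiplication by all invertible elements, so $M\not\cong M'$. Finally, in any dual of $Q_M$, the
$1$-dimensional operations of arity $D^1$ form the monoid $M$ with a zero adjoined, and this
determines $M$.
\end{proof}

\section{Weak $\omega$-functors}\label{sec:weak}
We now prove the same classification for weak morphisms. The plan is to recover the generators
and types of a computad from the category of weak $\omega$-functors, and then to recover the
strict morphisms by counting generators.

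\subsection{The category of weak $\omega$-functors.}
The functor $F:\Comp\to\Alg(\Sigma)$ has a right adjoint $U$, with counit
$\varepsilon$~\cite{garner,markakis}. The generators of $UX$ of type $(a,b)$ are the cells
$\varepsilon a\to\varepsilon b$ of $X$, and $V_0(UX)=X_0$. In particular, the $n$-cells of $X$ are
the maps of computads $D^n\to UX$.

Garner~\cite{garner} defines a \emph{weak $\omega$-functor} from $X$ to $Y$ as a homomorphism
$FUX\to Y$, with the co-Kleisli composition. Equivalently, it is a map of computads $UX\to UY$. We
therefore define $\Wk(\Sigma)$ as the full subcategory of $\Comp$ whose objects are isomorphic to
some $UX$. It is closed under products, and its terminal object $1$ has one generator of each type.

\paragraph{Choosing cells freely.}
Let $X$ be an algebra, and choose a non-empty set $Z(x,y)$ for every pair of parallel
$(n-1)$-cells, or a single non-empty set if $n=0$. There is an algebra $Z$ which agrees with $X$
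below $n$, has these sets of $n$-cells, and has exactly one cell between any two parallel cells of
dimension at least $n$. Indeed, there are no equations, so the operations of dimension $n$ can be
chosen arbitrarily. If each $Z(x,y)$ contains the cells $x\to y$ of $X$, we can choose them so that
the inclusions extend to a homomorphism $X\to Z$. Two cases are important.
\begin{itemize}
\item Taking singletons gives an algebra $\kappa_nX$. Similarly, for a computad $A$, let $\kappa_nA$
agree with $A$ below $n$ and have one generator of each type in the other dimensions. Then
$\kappa_nUX=U\kappa_nX$ and $V_n(\kappa_nA)=\Ty_n(A)$. The map $A\to\kappa_nA$ is terminal among the
maps out of $A$ which are bijective on generators below $n$.
\item Taking $X$ terminal and the set $\{0,1\}$ gives an object $J_n=UZ$. It has two generators of
each type in dimension $n$, and one in the other dimensions. The maps $A\to J_n$ are the subsets of
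$V_n(A)$, so $J_n$ is a Boolean algebra object.
\end{itemize}

\subsection{Recognizing generators and types.}
As arities are connected, the coproduct $1\amalg1$ is the image under $U$ of the discrete
$\omega$-category with two objects. The maps $UX\to1\amalg1$ are thus the functions $X_0\to\{0,1\}$
which are constant along $1$-cells. Call an object \emph{connected} if all its maps to $1\amalg1$
factor through $1$. Each $J_n$ is connected. The next proof adapts the argument that topological
lattices have trivial homotopy groups, see~\cite{taylor}.

\begin{lemma}\label{lem:boolean}
A connected Boolean algebra object $B$ of $\Wk(\Sigma)$ has a generator of every type.
\end{lemma}
\begin{proof}
Write $B=UX$. For every computad $A$, the set $\Comp(A,B)=\Alg(\Sigma)(FA,X)$ is a Boolean algebra,
naturally in $A$. In particular each $X_m$ is a Boolean algebra, and the source and target maps are
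homomorphisms. Write $x\sim y$ if there is a cell $x\to y$. We must show that any two parallel
$m$-cells are related.

The relation $\sim$ is a subalgebra of $X_m\times X_m$, being the image of $X_{m+1}$, and it is
reflexive by contractibility. Since it is closed under the symmetric difference $+$, it is also
symmetric and transitive. For $m=0$, connectedness shows that it has a single class.

Let $m\ge1$. By contractibility, choose terms $i(x):x\to x$ and $f\cdot g:x\to z$ lifting the identity
of an $(m-1)$-cell and the composite of $m$-cells $f:x\to y$ and $g:y\to z$. Contractibility also gives
$i(x)\cdot f\sim f$ and $f\cdot i(y)\sim f$. The set
\[
R=\{(f,g,h)\mid f,g\text{ composable and }f\cdot g\sim h\}
\]
is a subalgebra of $X_m^3$. Indeed, it is the image of $\Comp(A,B)$, where $A$ is generated by $f$, $g$,
$h:x\to z$, their faces, and a cell $f\cdot g\to h$. In the same way, the pairs $(x,h)$ with $i(x)\sim h$
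form a subalgebra of $X_{m-1}\times X_m$. It contains $(0,0)$, so $\iota=i(0)$ satisfies $\iota\sim0$.

Let $e:0\to0$ be an $m$-cell, and put $r=e\wedge\iota$. The set $R$ contains $(e,\iota,e)$, $(\iota,e,e)$
and $(\iota,\iota,0)$. Taking meets, it contains $(r,r,e)$ and $(r,r,0)$, and hence $e\sim0$. If $x$ and
$y$ are parallel $m$-cells, this applies to $e=x+y$, and adding $y$ gives $x\sim y$.
\end{proof}

\begin{prop}\label{prop:generators}
Let $\Psi:\Wk(\Sigma)\to\Wk(\Sigma')$ be an equivalence. For each $n$, there is a unique natural bijection
$V_n(A)\cong V_n(\Psi A)$. Moreover $\Psi\kappa_nA\cong\kappa_n\Psi A$ under $\Psi A$, and the induced
natural bijection $\Ty_n(A)\cong\Ty_n(\Psi A)$ is compatible with $\partial$.
\end{prop}
\begin{proof}
Let $B=UX$ be a connected Boolean algebra object which is not terminal, and let $n$ be least such that
$X_n$ has more than one element. Then $B$ has one generator of each type below $n$, at least two in
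dimension $n$, and at least one above by Lemma~\ref{lem:boolean}. We can therefore construct, dimension
by dimension, a map $J_n\to B$ which is injective on $n$-generators. A suitable subset of $V_n(B)$ defines
a retraction, so $J_n$ is a retract of $B$.

Write $J'_m$ for the objects associated with $\Sigma'$. Applying this twice, $\Psi J_n$ has a retract
$J'_m$, and $\Psi^{-1}J'_m$ has a retract $J_k$. The composite $J_k\to\Psi^{-1}J'_m\to J_n$ is injective
on generators, which forces it to be an isomorphism, with $k=n$. Hence $\Psi J_n\cong J'_m$. As the $J_n$
are pairwise non-isomorphic, and by symmetry, $n\mapsto m$ is a permutation of $\mathbb N$.

All the maps $J_k\to J_n$ factor through $1$ if and only if $V_n(J_k)\to V_n(1)$ is injective. This holds
for $k>n$. It fails for $k\le n$, since there are then at least two maps $D^n\to J_k$. The permutation thus
preserves the order, and so $\Psi J_n\cong J'_n$.

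We have $V_n(J_n^k)=V_n(1)\times\{0,1\}^k$. A Boolean algebra structure on $J_n$ is therefore a family of
Boolean algebra structures on $\{0,1\}$, indexed by $V_n(1)$. Any two such structures are related by a unique
automorphism of $J_n$. Hence there is a unique isomorphism of Boolean algebra objects $\Psi J_n\cong J'_n$.
By the Yoneda lemma, there is a unique natural isomorphism between the Boolean algebras of subsets of
$V_n(A)$ and of $V_n(\Psi A)$. Restricting to atoms gives a bijection, which is natural because $f(x)=y$
means $\{x\}\subseteq f^{-1}\{y\}$. It is unique, since any natural bijection induces such an isomorphism.

It follows that $\Psi$ preserves and reflects the maps which are bijective on generators below $n$, and so
preserves $A\to\kappa_nA$. On $n$-generators, this map is $\partial:V_n(A)\to\Ty_n(A)$.
\end{proof}

\subsection{Recognizing strict morphisms.}
Let $A$ be an object of $\Wk(\Sigma)$ and let $n\ge1$. An algebra $X$ with an isomorphism
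$\kappa_nA\cong U\kappa_nX$ defines an equivalence relation on $\Ty_n(A)$: the types $(a,b)$ and $(a',b')$ are
related when $\varepsilon a=\varepsilon a'$ and $\varepsilon b=\varepsilon b'$. We call the relations obtained
in this way the \emph{$n$-structures} on $A$.

\begin{lemma}\label{lem:structures}
Let $\rho$ and $\rho'$ be $n$-structures on $A$ and $A'$, defined by $X$ and $X'$. A map $f:A\to A'$ sends $\rho$
into $\rho'$ if and only if $\kappa_nf=Uh$ for a homomorphism $h:\kappa_nX\to\kappa_nX'$. If $\rho\subseteq\rho'$
are $n$-structures on the same object, then $\rho=\rho'$.
\end{lemma}
\begin{proof}
The condition is clearly sufficient. Conversely, $\rho$ determines which terms below $n$ have the same image under
$\varepsilon$: use the types $(a,a)$ in dimension $n-1$, and chosen iterated identities in lower dimensions. So if
$f$ sends $\rho$ into $\rho'$, then $Ff$ descends to a globular map $h$ below $n$. It commutes with the operations,
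because every diagram in $X$ lifts to a diagram of generators of $UX$. It then extends uniquely to a homomorphism
$\kappa_nX\to\kappa_nX'$, and $\kappa_nf=Uh$ by adjunction. If $f$ is an identity, then $h$ is invertible, since
cells are maps from disks. This gives the last statement.
\end{proof}

Thus an $n$-structure determines $\kappa_nX$, together with the isomorphism $\kappa_nA\cong U\kappa_nX$. In
particular, an $(n+1)$-structure has a well-defined \emph{restriction} to an $n$-structure.

For an object $B$, let $\nu_B$ be the equivalence relation on $\Ty_n(B)$ which relates two types when their sets of
generators have the same cardinality. A relation on $\Ty_n(A)$ is \emph{realizable} if it corresponds to some
$\nu_B$ under an isomorphism $\kappa_nA\cong\kappa_nB$.

\begin{lemma}\label{lem:intrinsic}
Let $A$ be an object of $\Wk(\Sigma)$.
\begin{enumerate}
\item The $n$-structures on $A$ are the minimal realizable relations.
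\item An $n$-structure $\rho$ is the restriction of an $(n+1)$-structure $\rho'$ if and only if there is a map
$f:A\to B$ which is bijective on generators below $n$, sends $\rho$ onto $\nu_B$, and sends $\rho'$ into some
$(n+1)$-structure on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $B$ agrees with $UX$ up to dimension $n$, then $\nu_B$ contains the $n$-structure defined by $X$. So every
realizable relation contains an $n$-structure. Conversely, the $n$-structure defined by $X$ is realized by $UZ$, where
the sets $Z(x,y)$ are chosen with pairwise distinct cardinalities. As no $n$-structure strictly contains another, the
statement follows.

(2) Let $\rho'$ be defined by $X$. Enlarge the sets of $n$-cells of $X$ to non-empty sets $Z(x,y)$ of pairwise distinct
cardinalities. If $\rho$ is the restriction of $\rho'$, the composite $A\to U\kappa_{n+1}X\to UZ$ has the required
properties. Conversely, given $f$, Lemma~\ref{lem:structures} shows that $\kappa_{n+1}f$ is induced by a homomorphism,
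which is bijective below $n$. So $f$ identifies the restriction of $\rho'$ with the restriction of the structure on $B$,
and the latter is contained in $\nu_B$. The restriction of $\rho'$ is thus contained in $\rho$, and hence equal to it.
\end{proof}

A duality $w$ and an isomorphism of signatures $\alpha:\Sigma^w\to\Sigma'$ act on computads compatibly with $F$ and $U$.
They therefore induce an isomorphism of categories $\Psi_{w,\alpha}:\Wk(\Sigma)\to\Wk(\Sigma')$.

\begin{thm}\label{thm:weak}
Let $\Sigma$ and $\Sigma'$ be complete signatures. Every equivalence $\Wk(\Sigma)\to\Wk(\Sigma')$ is isomorphic to
$\Psi_{w,\alpha}$ for a unique pair $(w,\alpha)$, and by a unique natural isomorphism.
\end{thm}
\begin{proof}
Consider the category of objects $A$ of $\Wk(\Sigma)$ equipped with an $n$-structure for every $n\ge1$, each being the
restriction of the next, and of the maps respecting all these structures. Such a sequence defines a quotient algebra $X$
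of $FA$ with $A\cong UX$. By Lemma~\ref{lem:structures}, $U$ thus lifts to an equivalence from $\Alg(\Sigma)$ to this
category.

Let $\Psi$ be an equivalence. By Proposition~\ref{prop:generators} and Lemma~\ref{lem:intrinsic}, the bijections
$\Ty_n(A)\cong\Ty_n(\Psi A)$ preserve and reflect $n$-structures and their restrictions. Hence there is an equivalence
$\Phi:\Alg(\Sigma)\to\Alg(\Sigma')$ with $U\Phi\cong\Psi U$. By Theorem~\ref{thm:strict}, it is isomorphic to some
$\Phi_{w,\alpha}$. Composing with the inverse of $\Psi_{w,\alpha}$ and conjugating by the isomorphism, we may assume that
$\Sigma=\Sigma'$ and that $\Psi$ is an endofunctor of the co-Kleisli category which fixes the objects and the maps $Uh$.

We show that $\Psi$ is then the identity. Let $\eta:UX\to UFUX$ be the unit. Every weak $\omega$-functor from $X$ to $Y$ is
$Uh\circ\eta$ for a unique homomorphism $h:FUX\to Y$. In particular $\Psi\eta=U\theta\circ\eta$ for an endomorphism $\theta$
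of $FUX$, and
\[
\Psi(Uh\circ\eta)=U(h\theta)\circ\eta.
\]
As $\Psi$ is fully faithful, $h\mapsto h\theta$ is bijective for every $Y$, so $\theta$ is invertible. By
Lemma~\ref{lem:occ}(1), $\theta=Ft$ for an automorphism $t$ of $UX$. Since $\Psi$ preserves identities, we have
$\varepsilon\circ Ft=\varepsilon$, which by adjunction means that $t=\id$. Hence $\Psi$ fixes every map.

Finally, consider a natural isomorphism $\Psi_{w,\alpha}\cong\Psi_{w',\alpha'}$. For both functors, the bijections of
Proposition~\ref{prop:generators} are the evident ones, and by their uniqueness the natural isomorphism is compatible with
them. Its components therefore respect all the structures, and it comes from a natural isomorphism
$\Phi_{w,\alpha}\cong\Phi_{w',\alpha'}$. Uniqueness now follows from Theorem~\ref{thm:strict}.
\end{proof}

\section{Models of $\CaTT$}\label{sec:catt}
We can now give the complete form of the theorem of~\cite{bfm}. We write $L=P_{\Sigma_{\CaTT}}$, which is Leinster's
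operad~\cite{dfmrv}.

\begin{thm}\label{thm:catt}
Let $C=C_\Sigma$ be a coherator. The following are equivalent.
\begin{enumerate}
\item The categories $\Mod(\CaTT)$ and $\Mod(C)$ are equivalent.
\item The categories of weak $\omega$-functors $\Wk(\Sigma_{\CaTT})$ and $\Wk(\Sigma)$ are equivalent.
\item The coherator $C$ is isomorphic to the Batanin--Leinster coherator.
\end{enumerate}
More generally, a globular operad $Q$ satisfies $\Mod(\CaTT)\simeq\Alg(Q)$ if and only if $Q\cong L$. Whenever one of these
equivalences exists, there is exactly one for each duality, up to unique natural isomorphism, and there are no others. In
particular, the group of autoequivalences of both $\Mod(\CaTT)$ and $\Wk(\Sigma_{\CaTT})$ is
$W\cong(\mathbb Z/2)^{\mathbb N_{>0}}$.
\end{thm}
\begin{proof}
By induction on the dimension, a signature with exactly one symbol for each admissible triple is isomorphic to
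$\Sigma_{\CaTT}$ in exactly one way. This applies to each dual $\Sigma_{\CaTT}^w$. Hence $L^w\cong L$, and
Theorems~\ref{thm:models}, \ref{thm:strict} and~\ref{thm:weak} show that (1) and (2) are both equivalent to
$\Sigma\cong\Sigma_{\CaTT}$. This implies (3) by Proposition~\ref{prop:coherators}, and (3) implies (1) by
Theorem~\ref{thm:models}. Since the isomorphism $L^w\cong L$ is unique, the remaining statements follow from
Theorems~\ref{thm:strict} and~\ref{thm:weak}. The group law is that of $W$, because composing two equivalences adds their
dualities.
\end{proof}

\begin{coro}
The Batanin--Leinster, canonical and reduced coherators have pairwise inequivalent categories of models, both with strict and
with weak morphisms. There are $2^{\aleph_0}$ countable coherators whose categories of models are pairwise inequivalent in
both senses.
\end{coro}
\begin{proof}
There is exactly one admissible triple of dimension $1$ whose arity is the path of length $k$. The number $m_k$ of symbols with
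this triple is invariant under isomorphisms and dualities of signatures, hence under both kinds of equivalence. For the three
coherators, $m_1$ is respectively $1$, $\aleph_0$ and $0$. Moreover, every sequence $(m_k)$ in $\{1,2\}$ is realized by a countable
complete signature, obtained by taking one symbol for each admissible triple of dimension at least $2$.
\end{proof}

\section*{Further Work}
Theorem~\ref{thm:weak} relies on the exact cardinalities of sets of cells, which a homotopical comparison does not see. Our results
therefore neither prove nor contradict the expectation that all coherators present the same homotopy theory. An intermediate question
is whether the categories $\Wk(\Sigma)$, for $\Sigma$ countable and complete, become equivalent once idempotents are split. The counting
argument of Lemma~\ref{lem:intrinsic} does not apply to these larger categories, and we do not know the answer.

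Proposition~\ref{prop:counterexample} shows that operads with equations have a non-trivial Morita theory. It would be interesting to
describe it in general, and to decide for which of them the conclusion of Theorem~\ref{thm:strict} still holds.

\end{document}
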